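\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ov}{\overline}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large A SHORT PROOF OF THE ESTIMATE FOR THE\\
CHRISTOFFEL FUNCTION ON A QUASIDISK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Andrievskii determined, up to constant factors, the Christoffel function of a
generalized Jacobi measure at the boundary points of a quasidisk. We give a short
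proof of his theorem in which both bounds come from one explicit polynomial and no
quasiconformal extension is needed. The proof covers doubling measures and all
exponents $0<p<\infty$.
\end{abstract}

\section{Introduction and Main Results}

Let $\bP_n$ be the space of complex polynomials whose degree does not exceed $n$.
The {\it Christoffel function} of a finite, compactly supported Borel measure $\nu$
on $\C$, with exponent $0<p<\infty$, is
$$
\la_n(\nu,p,z):=\inf\left\{\int|P|^p\,d\nu:\ P\in\bP_n,\ P(z)=1\right\}.
$$
For $p=2$ its reciprocal is the sum of the squared moduli of the first $n+1$
orthonormal polynomials at $z$.

Two lines of earlier work are relevant here. One concerns measures on curves and
arcs. The order of $\la_n$ for doubling measures was found by Mastroianni and Totik
\cite{mastot} on an interval and by Varga \cite{var} on quasismooth curves and arcs;
exact asymptotics for power weights are given in \cite{dantot}. The other concerns
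weighted area measures. For its history we refer to Andrievskii's paper \cite{and16},
whose main theorem is our subject.

Let $G$ be a bounded Jordan domain with boundary $L$ and exterior
$\Om:=\ov{\C}\setminus\ov G$. Let $\Phi$ map $\Om$ conformally onto $\{w:|w|>1\}$
with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$, and put $\Psi:=\Phi^{-1}$. By
Carath\'eodory's theorem these maps extend to homeomorphisms of the closures. Writing
$d(z,S)$ for the distance from $z$ to a set $S$, we put
$$
L_\de:=\{\z\in\Om:|\Phi(\z)|=1+\de\},\qquad \rho_\de(z):=d(z,L_\de),\qquad z\in L,\ \de>0.
$$
The domain $G$ is a {\it quasidisk} (see \cite{ahl}) if there is $C_L\ge1$ such that
any two distinct points $a,b\in L$ divide $L$ into arcs $L',L''$ with
\begin{equation}\label{three}
\min(\diam L',\diam L'')\le C_L|a-b|.
\end{equation}
A {\it generalized Jacobi measure} is a measure $d\nu=h\,dA$ on $G$, where $dA$ is
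the area element and
$$
h(\z)=h_0(\z)\prod_{j=1}^m|\z-z_j|^{\al_j}.
$$
Here $z_1,\dots,z_m$ are distinct points of $L$, all $\al_j>-2$, and $h_0$ is a
measurable function lying between two positive constants.

\begin{thm}[Andrievskii \cite{and16}]\label{th1}
For a generalized Jacobi measure $\nu$ on a quasidisk $G$ and for $1\le p<\infty$
there is $C=C(G,h,p)\ge1$ such that
$$
C^{-1}\le\frac{\la_n(\nu,p,z)}
{\rho_{1/n}(z)^{2}\prod_{j=1}^m(|z-z_j|+\rho_{1/n}(z))^{\al_j}}\le C
$$
for all $z\in L$ and $n\in\N:=\{1,2,\dots\}$.
\end{thm}

Let $D(z,r)$ be the open disk with center $z$ and radius $r$. The denominator in
Theorem \ref{th1} is comparable to $\nu(D(z,\rho_{1/n}(z)))$, and the argument is
shorter if one works with this quantity, as in the statement of Varga's theorem.

\begin{thm}\label{th2}
Let $G$ be a quasidisk and let $\nu$ be a finite Borel measure on $\ov G$ such that,
for some $\be>0$,
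\begin{equation}\label{doub}
\nu(D(z,2r))\le2^\be\nu(D(z,r)),\qquad z\in L,\ r>0.
\end{equation}
Then for $0<p<\infty$ there is $C=C(G,\be,p)\ge1$ such that
$$
C^{-1}\nu(D(z,\rho_{1/n}(z)))\le\la_n(\nu,p,z)\le C\,\nu(D(z,\rho_{1/n}(z))),
\qquad z\in L,\ n\in\N.
$$
\end{thm}

In particular, Theorem \ref{th1} remains true for $0<p<1$.

The only earlier proof of Theorem \ref{th1} known to us is the one in \cite{and16}.
Its upper bound uses the approximation theorem for Dzjadyk's kernel. Its lower bound
uses a weighted estimate for derivatives of polynomials, which is obtained from a
quasiconformal reflection, Belyi's integral formula, and a second family of Riemann
maps attached to curves inside $G$. Both parts rely on distortion theorems for
quasiconformal mappings.

We need none of these tools. One Cauchy integral, estimated by Koebe's theorem, gives
a polynomial $Q$ that equals $1$ at $z$ and decays away from $z$. As in \cite{and16},
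such a polynomial yields the upper bound. The main point is that it yields the lower
bound as well. Given $P$ with $P(z)=1$, we look at a point $a$ where $|PQ|$ attains
its maximum over $\ov G$. Near a maximum point, the unweighted Bernstein--Walsh
inequality is enough to keep $|PQ|$ large. The point $a$ may be far from $z$, but then
$Q$ is small near $a$, so $P$ is large there.

Arguing at a maximum point is a classical way to prove Nikolskii and Bernstein--Markov
inequalities (see, e.g., \cite{blpw}); the factor $Q$ makes that argument local.
Inequality (\ref{slow}) below is an analogue of the slow variation of averaged weights
used in \cite{mastot}. The statements of our three lemmas are essentially known
(cf.\ \cite[Section 2]{and16}). We prove them in Section 2 directly from
(\ref{three}), and we deduce the theorems in Section 3.

Unless we say otherwise, $G$ is a quasidisk. The notation $x\preceq y$, or
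$y\succeq x$, means that $x\le cy$ with $c>0$ depending only on $G$, $p$, and $h$ or
$\be$. If both $x\preceq y$ and $y\preceq x$, we write $x\asymp y$.

\section{Auxiliary Results and Constructions}

We first find the measure of a disk centered on $L$. Put $r_0:=\diam L_1$. Then
$\rho_1(z)\le r_0$ and $\ov G\subset D(z,r_0)$ for $z\in L$.

\begin{lem}\label{lem1}
A generalized Jacobi measure $\nu$ satisfies
$$
\nu(D(z,r))\asymp r^2\prod_{j=1}^m(|z-z_j|+r)^{\al_j},\qquad z\in L,\ 0<r\le2r_0.
$$
\end{lem}

\begin{proof}
We first show that $U:=G\cap D(z,r)$ has area $\asymp r^2$. Let
$t:=\min(r/2,(\diam L)/4)\asymp r$. Choose $z'\in L$ with $|z'-z|\ge2t$, and let
$L',L''$ be the two closed arcs of $L$ joining $z$ to $z'$. The continuous function
$$
F(\z):=|\z-z|-t+i\,\big(d(\z,L')-d(\z,L'')\big)
$$
is negative at $z$ and positive at $z'$. It maps the rest of $L'$ into the lower
half-plane and the rest of $L''$ into the upper one. Hence $F(L)$ winds once around
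$0$, and $F(\z)=0$ for some $\z\in G$. Thus $|\z-z|=t$, and $d:=d(\z,L)$ is attained
both at some $a\in L'$ and at some $b\in L''$. Each of $a,b$ is at distance at least
$t-d$ from $z$ and from $z'$. If $d<t$, then $a,b$ separate $z$ from $z'$ on $L$, and
(\ref{three}) gives $t-d\le2C_Ld$. So in any case $U\supset D(\z,t/(3C_L))$, as
required.

Now fix $\ve\in(0,1)$, independent of $z$ and $r$, so small that the disks
$D_j:=D(z_j,\ve r)$ are disjoint and cover at most half of the area of $U$. For
$\z\in U$,
$$
\frac{|\z-z_j|}{|z-z_j|+r}\asymp\frac{|\z-z_j|}{|\z-z_j|+r}\asymp
\begin{cases}1,&\z\notin D_j,\\ |\z-z_j|/r,&\z\in D_j.\end{cases}
$$
Therefore the integral of $h(\z)\prod_j(|z-z_j|+r)^{-\al_j}$ over
$U\setminus\bigcup_jD_j$ is $\asymp r^2$. Its integral over $U\cap D_j$ is
$\preceq\int_{D_j}(|\z-z_j|/r)^{\al_j}dA(\z)\preceq r^2$, because $\al_j>-2$.
\end{proof}

We turn to the level curves. The disk $D(z,\rho_\de(z))$ lies inside $L_\de$, its
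radius increases with $\de$, and
\begin{equation}\label{lip}
|\rho_\de(a)-\rho_\de(z)|\le|a-z|,\qquad a,z\in L.
\end{equation}
We recall two classical facts, valid for every Jordan domain. The first is the
Bernstein--Walsh inequality, which is the maximum principle for $P/\Phi^k$: if
$P\in\bP_k$, then
\begin{equation}\label{bw}
|P|\le e^{k\de}\max_{\ov G}|P|\quad\text{on and inside }L_\de.
\end{equation}
The second is Koebe's one-quarter theorem \cite[Chapter 1]{pom}: if
$0<t\le|\tau|-1$ and $\z\in\C\setminus\Psi(D(\tau,t))$, then
\begin{equation}\label{koebe}
\left|\frac{\Psi'(\tau)}{\Psi(\tau)-\z}\right|\le\frac4t.
\end{equation}
In particular, $\frac{d}{dt}\log|\Psi((1+t)e^{i\theta})-z|\le4/t$ for $z\in L$.
Choose $\theta$ so that $\Psi((1+\de)e^{i\theta})$ is a point of $L_\de$ nearest to
$z$. Integration over $\de\le t\le u$ gives
\begin{equation}\label{grow}
\rho_u(z)\le(u/\de)^4\rho_\de(z),\qquad z\in L,\ 0<\de\le u.
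\end{equation}
For a quasidisk there is also a bound in the opposite direction. We obtain it by the
standard length--area method (cf.\ \cite[Chapter 2]{pom}).

\begin{lem}\label{lem2}
There is $B=B(G)\ge2$ such that $\rho_{B\de}(z)\ge2\rho_\de(z)$ for all $z\in L$ and
$\de>0$.
\end{lem}

\begin{proof}
Put $w:=\Phi(z)$, $r:=\rho_\de(z)$, and
$$
V_t:=\{\z\in\ov\Om:|\Phi(\z)-w|\le t\},\qquad
\gamma_t:=\{\z\in\ov\Om:|\Phi(\z)-w|=t\}.
$$
By uniform continuity there is $t_0=t_0(G)\in(0,1)$ with
$\diam V_{t_0}<(\diam L)/2$. Suppose first that $B\de\le t_0$, and let $\de<t<B\de$.
The boundary of $V_t$ consists of $\gamma_t$ and the smaller (in diameter) arc of $L$
between the endpoints of $\gamma_t$. Since $V_t$ contains $z$ and meets $L_\de$,
condition (\ref{three}) gives
$$
r\le\diam V_t\le2C_L\diam\gamma_t.
$$

Assume that some $\z\in L_{B\de}$ has $|\z-z|<2r$. Follow the segment from $\z$ to $z$
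until it first meets $L$, and continue to $z$ along the smaller arc of $L$. By
(\ref{three}), this path lies in $\ov\Om\cap D(z,2C_Lr)$. It meets $\gamma_t$, because
$|\Phi(\z)-w|\ge B\de>t$. So $\gamma_t$ either lies in $D:=D(z,3C_Lr)$ or crosses the
annulus $D\setminus D(z,2C_Lr)$. In both cases $\gamma_t\cap D$ has length at least
$r/(2C_L)$. By the Cauchy--Schwarz inequality,
$$
\frac{r^2}{4C_L^2}\le2\pi t\int_{\Phi(\gamma_t\cap D)}|\Psi'(\tau)|^2|d\tau|.
$$
Dividing by $t$ and integrating over $\de<t<B\de$, we get
$$
\frac{r^2\log B}{4C_L^2}\le2\pi\area D=18\pi^2C_L^2r^2.
$$
This is false for $B=B_0:=\exp(73\pi^2C_L^4)$. By monotonicity, the assertion
therefore holds for $\de\le t_0/B_0$ with every $B\ge B_0$. For $\de\ge t_0/B_0$ we
have $\rho_\de(z)\asymp\de$, since $\Psi$ has a simple pole at infinity. So a large
enough $B$ serves in this range too.
\end{proof}

The next lemma provides the polynomial on which both bounds rest. Like Dzjadyk's
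kernel (see \cite[p.~387]{andbla} and \cite[Section 2]{and17}), it is built from a
weighted sum of Faber polynomials. However, we need no rate of approximation. It is
enough to have a polynomial that vanishes at a given point of $L_{1/n}$ and has
modulus $\asymp1$ on $\ov G$.

\begin{lem}\label{lem3}
For $z\in L$ and $n\in\N$ there is $q\in\bP_{20n}$ with $q(z)=1$ and
\begin{equation}\label{peak}
|q(\z)|\preceq\left(1+\frac{|\z-z|}{\rho_{1/n}(z)}\right)^{-1},\qquad\z\in\ov G.
\end{equation}
\end{lem}

\begin{proof}
Choose $\xi\in L_{1/n}$ with $|\xi-z|=\rho:=\rho_{1/n}(z)$. Put $w:=\Phi(\xi)$,
$\de:=1/(2n)$, $R:=1+\de$, and $N:=10n$, so that $|w|=R+\de\le2$ and $N\de=5$. Let
$$
f(\tau):=\left(\frac1N\sum_{k=0}^{N-1}\frac{\tau^k}{w^k}\right)^2,
$$
and let $T\in\bP_{20n}$ be the polynomial part of the Laurent expansion of
$f\circ\Phi$ at infinity. The function $f\circ\Phi-T$ is analytic in $\Om$ and
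vanishes at infinity, and $f(w)=1$. Hence Cauchy's formula on $L_\de$ gives
$$
I(\z):=\frac1{2\pi i}\int_{|\tau|=R}\frac{f(\tau)\Psi'(\tau)}{\Psi(\tau)-\z}\,d\tau=
\begin{cases}T(\z),&\z\in\ov G,\\ T(\xi)-1,&\z=\xi.\end{cases}
$$
For $|\tau|=R$ the set $\Psi(D(\tau,\de))$ misses both $\ov G$ and $\xi$. So in both
cases (\ref{koebe}) and Parseval's identity give
$$
|I(\z)|\le\frac4\de\cdot\frac{R}{N^2}\sum_{k=0}^{N-1}\frac{R^{2k}}{|w|^{2k}}
\le\frac{4R|w|^2}{(N\de)^2(R+|w|)}\le\frac8{25}<\frac13.
$$
Thus $S:=T(\xi)-T$ vanishes at $\xi$ and satisfies $|S-1|\le2/3$ on $\ov G$. Define
$$
q(\z):=\frac{S(\z)}{S(z)}\cdot\frac{z-\xi}{\z-\xi}.
$$
Then $q\in\bP_{20n}$ and $q(z)=1$. By (\ref{bw}) and Lemma \ref{lem2}, we have
$|S/S(z)|\le5e^{20B}$ on $\ov G\cup\ov{D(z,2\rho)}$. If $|\z-z|\ge2\rho$, then
$|\z-\xi|\ge(|\z-z|+\rho)/3$. Hence the bound (\ref{peak}) holds on
$\ov G\setminus D(z,2\rho)$ and on the whole circle $|\z-z|=2\rho$. By the maximum
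principle it holds in $D(z,2\rho)$ as well.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{th2}]
For $a\in L$ put $W_\de(a):=\nu(D(a,\rho_\de(a)))$. By (\ref{doub}) and (\ref{grow}),
\begin{equation}\label{scale}
\nu(D(a,tr))\preceq t^\be\nu(D(a,r)),\qquad
W_{t\de}(a)\preceq t^{4\be}W_\de(a),\qquad t\ge1.
\end{equation}
Fix $z\in L$ and $n\in\N$, and write
$$
\rho:=\rho_{1/n}(z),\qquad X(\z):=1+\frac{|\z-z|}{\rho},\qquad
\kappa:=4\be\log_2B>\be.
$$
Given $a\in L$, take $k\in\N$ with $2X(a)\le2^k<4X(a)$. By (\ref{lip}) and
Lemma \ref{lem2},
$$
\rho_{B^k/n}(a)\ge2^k\rho-|a-z|\ge\rho+|a-z|.
$$
So $D(z,\rho)\subset D(a,\rho_{B^k/n}(a))$, and (\ref{scale}) with $t=B^k$ gives
\begin{equation}\label{slow}
W_{1/n}(z)\preceq X(a)^\kappa\,W_{1/n}(a),\qquad a\in L.
\end{equation}
Let $s$ be the least integer with $sp\ge\kappa$. Put $K:=20s$ and $Q:=q^s$, where $q$
comes from Lemma \ref{lem3}. Then
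$$
Q\in\bP_{Kn},\qquad Q(z)=1,\qquad |Q|\preceq X^{-s}\ \text{ on }\ov G.
$$

{\it The lower bound.} Let $P\in\bP_n$ and $P(z)=1$. The maximum $M\ge1$ of $|PQ|$
over $\ov G$ is attained at some $a\in L$. By (\ref{bw}), $|PQ|\le e^{K+1}M$ in
$D(a,\rho_{1/n}(a))$. The Schwarz lemma, applied to $PQ-(PQ)(a)$, shows that
$$
|PQ|\ge\frac M2\ge\frac12\quad\text{in }\Delta:=D(a,\ve\rho_{1/n}(a)),\qquad
\ve:=\frac{e^{-K-1}}4.
$$
By (\ref{lip}) we have $\rho_{1/n}(a)\le\rho X(a)$, so $X\ge(1-\ve)X(a)$ in $\Delta$.
Hence $|P|\succeq X(a)^s$ on $\Delta\cap\ov G$. Now (\ref{scale}) and (\ref{slow})
give
$$
\int|P|^p\,d\nu\succeq X(a)^{sp}\,\nu(\Delta)\succeq X(a)^\kappa\,W_{1/n}(a)
\succeq W_{1/n}(z).
$$

{\it The upper bound.} Split $\ov G$ by the circles $|\z-z|=2^k\rho$, $k\ge0$. Since
$sp>\be$, condition (\ref{doub}) gives
$$
\la_{Kn}(\nu,p,z)\le\int|Q|^p\,d\nu\preceq
\sum_{k=0}^\infty2^{-ksp}\,\nu(D(z,2^k\rho))\preceq W_{1/n}(z).
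$$
For an arbitrary degree $l\ge K$, use this with
$n:=\lfloor l/K\rfloor\ge l/(2K)$. By (\ref{scale}),
$$
\la_l(\nu,p,z)\le\la_{Kn}(\nu,p,z)\preceq W_{2K/l}(z)\preceq W_{1/l}(z).
$$
For $1\le l<K$ we have $\rho_{1/l}(z)\succeq1$, so the constant polynomial $1$ and
(\ref{scale}) give $\la_l(\nu,p,z)\le\nu(D(z,r_0))\preceq W_{1/l}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
A generalized Jacobi measure satisfies (\ref{doub}) with some $\be=\be(G,h)$. For
$r\le r_0$ this follows from Lemma \ref{lem1}, and for $r>r_0$ both disks contain
$\ov G$. It remains to apply Theorem \ref{th2} and then Lemma \ref{lem1} with
$r=\rho_{1/n}(z)\le r_0$.
\end{proof}

\noindent{\bf Remark.} Andrievskii \cite[Theorem 2]{and16} also showed that
Theorem \ref{th1} fails for the area measure $\nu^*$ on the cusp
$G^*:=\{x+iy:0<x<1,\ |y|<e^{-1/x}\}$: one has
$\la_n(\nu^*,p,0)/\rho_{1/n}(0)^k\to0$ for every $k\in\N$. This too has a direct
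proof. For $\z=x+iy\in G^*$ we have $|y|\le x/e$, so $|1-\z|^2\le1-x/2\le e^{-x/2}$.
The polynomial $(1-\z)^n$ therefore gives
$$
\la_n(\nu^*,p,0)\le2\int_0^1e^{-npx/4-1/x}\,dx\le2e^{-\sqrt{np}}.
$$
On the other hand, $\rho_{1/n}(0)\ge n^{-4}\rho_1(0)$ by (\ref{grow}), which holds for
every Jordan domain.

\end{document}
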